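\documentclass{article}

\usepackage{latexsym}

\newcommand{\sbs}{\subseteq}
\newcommand{\dam}{\Diamond}
\newcommand{\sk}{{\sf K}}
\newcommand{\sfl}{{\sf L}}
\newcommand{\sa}{{\sf A}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\Rb}{\mathrel{R_{\Box}}}
\newcommand{\Rk}{\mathrel{R_{\sf K}}}
\newcommand{\MP}{\mbox{${\bf MP}^*$}}
\newcommand{\Th}{{\sf Th}}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{prop}[theorem]{\bf Proposition}
\newtheorem{corol}[theorem]{\bf Corollary}
\newtheorem{defn}[theorem]{\bf Definition}
\newenvironment{dfn}{\begin{defn}\rm}{\end{defn}}

\newcommand{\qed}{\vrule height5pt width3pt depth0pt}
\newenvironment{prf}{\noindent {\sc Proof.}}{{\nobreak\hfill \qed \par \medbreak}}

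\title{\sf The Modal Logic of Topological Spaces:\\
Completeness without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In this paper we give a short proof of Georgatos's theorem~\cite{G93} that the
system \MP, also called {\em topologic}, is strongly complete for topological
spaces.

The language, due to Moss and Parikh~\cite{MP}, speaks about a point and a
neighborhood of it. The modality $\sk$ of {\em knowledge} moves the point
inside the neighborhood, and the modality $\Box$ of {\em effort} shrinks the
neighborhood around the point. A maximal consistent theory suggests both a
point and a neighborhood, so there is a natural candidate for a canonical space.
The obstacle is that a topology must contain arbitrary unions of these
neighborhoods. Such a union need not come from any theory, and $\Box$
quantifies over it all the same.

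Georgatos deals with this in several stages. He reduces every formula to a
disjunctive normal form (the DNF Theorem). With its help he verifies eight
conditions on the canonical frame, and a representation theorem turns that
frame into a lattice of closed sets. He then reaches open sets through a
Partition Theorem and a theorem on bases (see also~\cite{G94}). Dabrowski, Moss
and Parikh~\cite{DMP} gave the shortest earlier proof known to us. It embeds
{\bf S4} by reading its box as $\dam\sk$, and passes from that fragment to the
whole language by a normal form theorem.\footnote{This description rests on the
account in~\cite{G97} and, for the role of normal forms, on our recollection
of~\cite{DMP}, whose full text we did not have at hand.} Baltag, \"Ozg\"un and
Vargas Sandoval~\cite{BOV} have a direct canonical model proof, but for
different axioms in a language enlarged by announcement operators.

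Our proof rests on the following remark:
\begin{quote}
by soundness, the formulae true at a point of {\em any} open set already form a
maximal consistent theory.
\end{quote}
Hence, in the middle of the induction for the Truth Theorem, an arbitrary open
set can be exchanged for a theory, and the induction hypothesis applies to that
theory. This step replaces the normal form theorem. We also need no
completeness theorem for {\bf S4}, no frame representation, and no partition of
the topology. Only the textbook facts about maximal consistent sets are
assumed.

This use of soundness is, to our knowledge, new. The other ingredients are not,
although we prove them all. The fragment $\cl'$, its persistence, and the
iteration of the union axiom in Lemma~\ref{lem:key} come from~\cite{G93}. The
reading of $\dam\sk$ as interior is central to~\cite{DMP}. Taking theories of
that fragment as points follows the canonical topological model of {\bf S4}
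(see~\cite{ABB}).

Section~\ref{sec:system} recalls the system. Section~\ref{sec:complete}
contains the whole completeness proof. Section~\ref{sec:cons}, which that proof
does not use, derives as corollaries the description of the canonical frame,
the DNF and Partition Theorems, and decidability.

\section{The System \MP}
\label{sec:system}

\subsection{Language and Semantics}

Fix a countable set $\sa$ of atoms, among them $\top$ and $\bot$. The formulae
of $\cl$ are built from $\sa$ with $\neg$, $\land$, $\Box$ and $\sk$. We write
$\dam$ for $\neg\Box\neg$ and $\sfl$ for $\neg\sk\neg$.

\begin{dfn}
A {\em model} $\langle X,\co,i\rangle$ consists of a set $X$, a family $\co$ of
subsets of $X$ with $X\in\co$, and sets $i(A)\sbs X$ for $A\in\sa$, where
$i(\top)=X$ and $i(\bot)=\emptyset$. Formulae are evaluated at pairs with
$x\in U\in\co$. The Boolean clauses are classical, and
$$
\begin{array}{lll}
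x,U\models A & \hbox{iff} & x\in i(A),\\
x,U\models\sk\phi & \hbox{iff} & y,U\models\phi \hbox{ for every } y\in U,\\
x,U\models\Box\phi & \hbox{iff} & x,V\models\phi \hbox{ for every } V\in\co
 \hbox{ with } x\in V\sbs U.
\end{array}
$$
We put $\Th(x,U)=\{\phi : x,U\models\phi\}$. The model is a {\em lattice model}
if $\co$ is closed under binary unions and intersections, and a
{\em topological model} if $\co$ is a topology.
\end{dfn}

\begin{dfn}
$\cl'$ is the set of formulae built from $\sa$ with $\neg$, $\land$ and the
compound operator $\dam\sk$. {\em The letters $\alpha,\beta,\gamma$ always
denote members of $\cl'$.}
\end{dfn}

In a topological model each $\alpha$ names a set $|\alpha|$. We put $|A|=i(A)$,
read $\neg$ and $\land$ as complement and intersection, and let
$|\dam\sk\alpha|$ be the interior $|\alpha|^\circ$. Then
\begin{equation}
x,U\models\alpha\quad\hbox{iff}\quad x\in|\alpha|. \label{eq:point}
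\end{equation}
This follows by induction, since a point of the open set $U$ has an open
neighborhood inside $U\cap|\alpha|$ exactly when it lies in $|\alpha|^\circ$.

\subsection{Axioms}

The rules of \MP\ are modus ponens and necessitation for $\Box$ and for $\sk$.
Its axioms, numbered as in~\cite{G93}, are these.

\begin{center}
\fbox{\begin{tabular}{rl}
1. & Propositional tautologies (including $\top$ and $\neg\bot$)\\
2. & $(A\to\Box A)\land(\neg A\to\Box\neg A)$, for $A\in\sa$\\
3--5. & The {\bf S4} schemes for $\Box$\\
6--9. & The {\bf S5} schemes for $\sk$\\
10. & $\sk\Box\phi\to\Box\sk\phi$\\
11. & $\dam\Box\phi\to\Box\dam\phi$\\
12. & $\dam(\sk\phi\land\psi)\land\sfl\dam(\sk\phi\land\chi)\to
       \dam(\sk\dam\phi\land\dam\psi\land\sfl\dam\chi)$
\end{tabular}}
\end{center}

We write $\Gamma\vdash\phi$ if $\bigwedge\Gamma_0\to\phi$ is a theorem for some
finite $\Gamma_0\sbs\Gamma$. By a {\em theory} we mean a maximal
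\MP-consistent set of formulae.

\begin{prop}[Soundness]
\label{prop:sound}
In a lattice model every theorem holds at every pair. Hence each $\Th(x,U)$ is
a theory.
\end{prop}

\begin{prf}
Axioms 1--10 and the rules are immediate from the definition of satisfaction.
For Axiom 11, let $x,V\models\Box\phi$. For any $W\in\co$ containing $x$, the
set $V\cap W$ witnesses $x,W\models\dam\phi$. For Axiom 12, let $V,W\sbs U$
witness the two diamonds of the antecedent at $x,U$. Then $V\cup W$ witnesses
the outer diamond of the consequent, and each inner diamond is witnessed by $V$
or by $W$.
\end{prf}

\section{Completeness for \MP}
\label{sec:complete}

\subsection{Theories}

The letters $r,s,t,u$ denote theories. Let $s\Rb t$ mean that $\Box\phi\in s$
always implies $\phi\in t$, and define $s\Rk t$ likewise. We use the following
standard facts, which hold in every normal logic containing Axioms 3--9
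(see~\cite[Chapter~4]{BRV}).

\begin{itemize}
\item Every consistent set is contained in a theory.
\item The relation $\Rb$ is a preorder, $\Rk$ is an equivalence, and
$\Rk$-related theories contain the same formulae of the form $\sk\phi$.
\item ({\em Existence}) A set $\Gamma$ is contained in some $t$ with $s\Rb t$
if and only if $\dam\bigwedge\Gamma_0\in s$ for every finite
$\Gamma_0\sbs\Gamma$. The same holds for $\Rk$ and $\sfl$.
\end{itemize}

\begin{lemma}
\label{lem:pers}
For every $\alpha$, the following are theorems:
$$\alpha\to\Box\alpha,\qquad \dam\alpha\to\alpha,\qquad
\sk\alpha\to\Box\sk\alpha,\qquad \dam\sfl\alpha\to\sfl\alpha.$$
\end{lemma}

\begin{prf}
The first gives the third, through
$\sk\alpha\to\sk\Box\alpha\to\Box\sk\alpha$ (Axiom 10). The fourth is the
contrapositive of the third for $\neg\alpha$. We prove the first two together
by induction. Atoms are covered by Axiom 2, negation exchanges the two
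statements, and conjunction preserves them. For $\dam\sk\alpha$ we have
$\dam\sk\alpha\to\dam\Box\sk\alpha\to\Box\dam\sk\alpha$ by the induction
hypothesis and Axiom 11, and $\dam\dam\sk\alpha\to\dam\sk\alpha$ by {\bf S4}.
\end{prf}

\subsection{The Canonical Space}

\begin{dfn}
The {\em point} and the {\em neighborhood} of a theory $s$ are
$$x_s=s\cap\cl'\qquad\hbox{and}\qquad U_s=\{x_t : s\Rk t\}.$$
Let $X_c$ be the set of all points $x_s$, and let $\ct_c$ consist of all unions
of sets $U_s$. Put $[\alpha]=\{x\in X_c:\alpha\in x\}$ and $i_c(A)=[A]$. Since
$x_s\in U_s$, we have $X_c\in\ct_c$, so $\cm_c=\langle X_c,\ct_c,i_c\rangle$ is
a model.
\end{dfn}

\begin{lemma}
\label{lem:basic}
\begin{enumerate}
\item[(a)] $\sk\alpha\in s$ iff $U_s\sbs[\alpha]$.
\item[(b)] $U_s=\bigcap\{[\alpha]:\sk\alpha\in s\}$. Hence $U_t\sbs U_s$
whenever every $\sk\alpha$ in $s$ is in $t$.
\item[(c)] If $s\Rb t$ then $x_t=x_s$ and $U_t\sbs U_s$.
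\item[(d)] $\dam\sk\alpha\in x$ iff $x\in U_s\sbs[\alpha]$ for some $s$.
\end{enumerate}
\end{lemma}

\begin{prf}
(a) This follows from Existence for $\Rk$.

(b) One inclusion is (a). If $x$ is in the intersection and $\beta\in x$, then
$\sk\neg\beta\notin s$, that is, $\sfl\beta\in s$. As $x$ is closed under
conjunction, Existence gives $t\supseteq x$ with $s\Rk t$. Since $x$ decides
every formula of $\cl'$, we have $x=x_t$.

(c) By Lemma~\ref{lem:pers}, every $\alpha$ and every $\sk\alpha$ in $s$ is in
$t$. Now use (b).

(d) If $\dam\sk\alpha\in x_r$, take $s$ with $r\Rb s$ and $\sk\alpha\in s$.
Then $x_r=x_s\in U_s\sbs[\alpha]$. Conversely, if $s\Rk t$ and
$U_s\sbs[\alpha]$, then $\sk\alpha\in t$, and so $\dam\sk\alpha\in x_t$.
\end{prf}

\begin{prop}
\label{prop:top}
The family $\ct_c$ is closed under arbitrary unions and intersections, and in
$\cm_c$ we have $x,U\models\alpha$ iff $\alpha\in x$.
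\end{prop}

\begin{prf}
Unions are clear. For intersections it is enough to find, for each $x=x_s$, a
least set $U_t$ containing $x$. Let
$\Gamma=\{\sk\alpha:\dam\sk\alpha\in x\}$. Given
$\sk\alpha_1,\ldots,\sk\alpha_n\in\Gamma$, choose successively
$s\Rb t_1\Rb\cdots\Rb t_n$ with $\sk\alpha_k\in t_k$. This is possible because
all these theories have the point $x$. By Lemma~\ref{lem:pers}, $t_n$ contains
every $\sk\alpha_k$. So Existence gives $t\supseteq\Gamma$ with $s\Rb t$, and
$x\in U_t$. If $x\in U_r$ and $\sk\alpha\in r$, then $\sk\alpha\in\Gamma$ by
Lemma~\ref{lem:basic}(a,d). Thus $U_t\sbs U_r$.

Lemma~\ref{lem:basic}(d) now says that $[\dam\sk\alpha]=[\alpha]^\circ$. So
$[\alpha]=|\alpha|$ for all $\alpha$, and (\ref{eq:point}) applies.
\end{prf}

The next lemma is a converse to Lemma~\ref{lem:basic}(c). No other derivation
in this paper uses Axiom 12.

\begin{lemma}
\label{lem:key}
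If $x_r=x_s$ and $U_r\sbs U_s$, then $U_t=U_r$ for some $t$ with $s\Rb t$.
\end{lemma}

\begin{prf}
Let $\Gamma$ be the set of all formulae $\sk\alpha$ and $\sfl\beta$ in $r$. A
theory $t\supseteq\Gamma$ contains the same formulae $\sk\alpha$ as $r$, so
$U_t=U_r$ by Lemma~\ref{lem:basic}(b). By Existence, and since $\sk$
distributes over conjunction, it suffices to prove
$$\dam(\sk\alpha\land\sfl\beta_1\land\cdots\land\sfl\beta_n)\in s
\qquad\hbox{for all }\sk\alpha,\sfl\beta_1,\ldots,\sfl\beta_n\in\Gamma.$$
For $n=0$ we have $\dam\sk\alpha\in x_r=x_s$. Suppose that
$\dam(\sk\alpha\land\lambda)\in s$, where
$\lambda=\sfl\beta_1\land\cdots\land\sfl\beta_n$ (or $\top$ if $n=0$), and let
$\sfl\beta\in\Gamma$.

Some point of $U_r$ contains $\beta$, and it contains $\dam\sk\alpha$ by
Lemma~\ref{lem:basic}(a,d). As $U_r\sbs U_s$, this point is $x_u$ for some $u$
with $s\Rk u$. There is an $\Rb$-successor of $u$ containing $\sk\alpha$, and
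it still contains $\beta$. Therefore $\sfl\dam(\sk\alpha\land\beta)\in s$, and
Axiom 12 yields
$$\dam(\sk\dam\alpha\land\dam\lambda\land\sfl\dam\beta)\in s.$$
By Lemma~\ref{lem:pers} the three inner diamonds may be erased, which gives
$\dam(\sk\alpha\land\lambda\land\sfl\beta)\in s$.
\end{prf}

\subsection{The Truth Theorem}

\begin{theorem}[Truth Theorem]
\label{thm:truth}
For every formula $\phi$ and every theory $s$,
$$\phi\in s\qquad\hbox{iff}\qquad x_s,U_s\models\phi\ \hbox{ in }\cm_c.$$
\end{theorem}

\begin{prf}
We use induction on $\phi$, for all theories at once. Atoms and Boolean
connectives are immediate. So is $\sk$, because the pairs $(y,U_s)$ with
$y\in U_s$ are exactly the pairs $(x_t,U_t)$ with $s\Rk t$. By duality it
remains to pass from $\phi$ to $\dam\phi$.

Let $\dam\phi\in s$, and take $t$ with $s\Rb t$ and $\phi\in t$. Then
$x_t,U_t\models\phi$, so $x_s,U_s\models\dam\phi$ by
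Lemma~\ref{lem:basic}(c).

Conversely, let $x_s,V\models\phi$, where $V\in\ct_c$ and $x_s\in V\sbs U_s$.
Put
$$r=\Th(x_s,V).$$
By Propositions \ref{prop:sound} and~\ref{prop:top}, $r$ is a theory and
$x_r=x_s$. If $\sk\alpha\in s$, then $V\sbs U_s\sbs[\alpha]$, so
$\sk\alpha\in r$ by Proposition~\ref{prop:top}. Hence $U_r\sbs U_s$.
Lemma~\ref{lem:key} now gives $t$ with $s\Rb t$ and $(x_t,U_t)=(x_r,U_r)$.
Since $\phi\in r$, the induction hypothesis at $r$ shows that $\phi$ holds at
this pair. The induction hypothesis at $t$ then shows that $\phi\in t$. Thus
$\dam\phi\in s$.
\end{prf}

\begin{theorem}[Strong Completeness]
\label{thm:complete}
Every \MP-consistent set of formulae is satisfied at some pair of the single
model $\cm_c$. Consequently $\Gamma\vdash\phi$ if and only if $\phi$ holds at
every pair satisfying $\Gamma$, where the models range over any one of the
following classes:
\begin{enumerate}
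\item $\co$ is the family of open sets of a topology;
\item $\co$ is the family of closed sets of a topology;
\item $\co$ is closed under finite unions and intersections;
\item $\co$ is closed under arbitrary unions and intersections.
\end{enumerate}
\end{theorem}

\begin{prf}
Extend the consistent set to a theory and apply Theorem~\ref{thm:truth}. Each
of the four classes consists of lattice models, and each contains $\cm_c$ by
Proposition~\ref{prop:top}.
\end{prf}

\section{Consequences}
\label{sec:cons}

The results below are all due to Georgatos~\cite{G93,G94}. Several of them were
steps towards completeness in his work. Here they follow from it.

\subsection{The Canonical Frame}

\begin{corol}
The family $\co_c$ consisting of $\emptyset$ and the sets $U_s$ is the family
of closed sets of a topology on $X_c$. The map $s\mapsto(x_s,U_s)$ is a
bijection from the theories onto the pairs $(x,U)$ with $x\in U\in\co_c$.
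Moreover, $s\Rk r$ iff $U_r=U_s$, and $s\Rb r$ iff $x_r=x_s$ and
$U_r\sbs U_s$.
\end{corol}

\begin{prf}
Let $\cz$ be the family of all intersections of sets $[\alpha]$. Like $\ct_c$,
it is closed under finite unions and arbitrary intersections. We claim that
$\co_c=\ct_c\cap\cz$. One inclusion is Lemma~\ref{lem:basic}(b). If
$x\in V\in\ct_c\cap\cz$ and $r=\Th(x,V)$, then $\sk\alpha\in r$ iff
$V\sbs[\alpha]$, so $V=U_r$ by the same lemma.

The map is injective by Theorem~\ref{thm:truth}, and it takes the $\Rk$-class
of $s$ onto the pairs $(y,U_s)$. This gives surjectivity and the description of
$\Rk$. The description of $\Rb$ follows from injectivity and Lemmas
\ref{lem:basic}(c) and~\ref{lem:key}.
\end{prf}

\subsection{Normal Forms and Splittings}

A formula is {\em prime} if it has the form
$\gamma\land\sk\alpha\land\sfl\beta_1\land\cdots\land\sfl\beta_n$ with
$n\geq0$. A {\em normal form} is a finite disjunction of prime formulae.

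\begin{corol}[DNF Theorem]
\label{cor:dnf}
Every formula $\phi$ is provably equivalent to a normal form, which can be
found effectively.
\end{corol}

\begin{prf}
The formulae $\gamma$, $\sk\alpha$, $\sfl\beta$ in a theory $s$ determine $x_s$
and $U_s$, so no other theory contains them all. Hence, if $\phi\in s$, some
prime $\delta_s\in s$ provably implies $\phi$. No theory contains
$\{\phi\}\cup\{\neg\delta_s:\phi\in s\}$. So $\phi$ provably implies, and is
therefore equivalent to, a finite disjunction of the $\delta_s$ (the empty
disjunction being $\bot\land\sk\top$). A normal form is found by enumerating
proofs.
\end{prf}

Let $\cm=\langle X,\ct,i\rangle$ be a topological model, and let $\cf_\cm$ be
the family of all sets $|\alpha|$. This is the closure of the sets $i(A)$ under
complement, finite intersection and interior. A {\em finite splitting} is a
finite family $\cf\sbs\ct$ closed under intersection. The {\em remainder} of
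$U\in\cf$ consists of the opens contained in exactly the same members of $\cf$
as $U$. The splitting is {\em stable for} $\phi$ if, for $V,V'$ in one
remainder and $x\in V\cap V'$, we have $x,V\models\phi$ iff $x,V'\models\phi$.

\begin{corol}[Partition Theorem]
There are finite splittings $\cf^\psi$, for $\psi\in\cl$, such that
\begin{enumerate}
\item $X\in\cf^\psi\sbs\cf_\cm\cap\ct$;
\item $\{x\in U: x,U\models\psi\}\in\cf_\cm$ for each $U\in\cf^\psi$;
\item for each subformula $\phi$ of $\psi$, including $\psi$ itself,
$\cf^\phi\sbs\cf^\psi$ and $\cf^\psi$ is stable for $\phi$.
\end{enumerate}
\end{corol}

\begin{prf}
Fix a normal form for every formula. Let $\cf^\psi$ be generated under
intersection by $X$ and the sets $|\alpha|^\circ$ and $|\neg\beta|^\circ$,
where $\sk\alpha$ and $\sfl\beta$ range over the conjuncts in the normal forms
of the subformulae of $\psi$. By (\ref{eq:point}), $\sk\alpha$ holds at $x,V$
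iff $V\sbs|\alpha|^\circ$, and $\sfl\beta$ holds there iff
$V\not\sbs|\neg\beta|^\circ$. Both conditions are constant on remainders, while
the truth of a conjunct $\gamma$ depends only on $x$. This proves (3). The set
in (2) is the intersection of $U$ with a finite union of sets $|\gamma|$, and
(1) is clear.
\end{prf}

\subsection{Finite Models}

The last argument is McKinsey's~\cite{McK}, applied to normal forms
(compare~\cite{DMP}).

\begin{corol}
A formula satisfied in a topological model is satisfied in a finite one, and
\MP\ is decidable.
\end{corol}

\begin{prf}
By Corollary~\ref{cor:dnf} and soundness it is enough to treat a prime formula
$\delta$, true at $x,U$. Let $\Sigma$ be the finite set of subformulae of
$\delta$ that lie in $\cl'$. Replace the topology by the finite one generated
by $U$ and the sets $|\dam\sk\alpha|$ with $\dam\sk\alpha\in\Sigma$. The new
topology is coarser but retains these interiors. By induction, $|\alpha|$ is
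unchanged for $\alpha\in\Sigma$, so $\delta$ still holds at $x,U$.

Now identify points that lie in the same opens and in the same sets $i(A)$ for
$A\in\Sigma$. The quotient is finite. All these sets are unions of classes, so
formulae in the atoms of $\Sigma$ keep their truth values.

Together with Theorem~\ref{thm:complete}, this shows that the non-theorems of
\MP\ are recursively enumerable. So are the theorems, and decidability follows.
\end{prf}

\end{document}
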